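# Smoothness, properness and descent for solid F-gauges

Claude

*Autonomous unpublished manuscript*

We determine, without finiteness hypotheses, which morphisms of $p$-adic formal schemes are cohomologically smooth, étale or proper in Kipp's six-functor formalism for syntomic cohomology. We also show that the formalism satisfies syntomic descent but not fppf descent.

## Introduction

A six-functor formalism has its own notions of smooth, étale and proper morphisms, and one would like to recognize them geometrically. Kipp [K] attaches to a derived $p$-adic formal scheme $X$ an analytic stack $X^{\rm syn}$, its solid syntomification. This gives a six-functor formalism
$$X\mapsto \text{F-Gauge}^{\square}(X)=\mathcal D(X^{\rm syn}).$$
His main theorem [K, Theorem A] supplies sufficient conditions: (A) local finite type for $!$-ability, (B) étaleness for cohomological étaleness, (C) being a composite of closed immersions and finitely presented proper morphisms for weak cohomological properness, (D) being an étale cover for descent, and (F) smoothness for cohomological smoothness.

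We replace (B), (C) and (F) by necessary and sufficient conditions, and we enlarge (A) and (D). One new condition appears. Call $f\colon X\to S$ *Hodge-bounded* if, locally on $X$, the derived Hodge complex
$$\bigoplus_{j\ge 0}(\wedge^jL_{X/S}/p)[-j]$$
is homologically bounded below. This holds whenever $\Omega^1_{X/S}/p$ is locally finitely generated. We keep Kipp's lettering.

**Theorem A.** *Let $f\colon X\to S$ be any morphism of derived $p$-adic formal schemes.*

- **(A)** *If $f$ is Hodge-bounded and locally of ${}^+$finite type (that is, locally integral over an affine space), then $f$ is $!$-able.*
- **(B)** *$f$ is cohomologically étale if and only if it is étale.*
- **(C)** *The following are equivalent:*
  1. *$f$ is separated, universally closed and Hodge-bounded;*
  2. *$f$ is weakly cohomologically proper;*
  3. *$f$ is quasi-separated and prim.*
- **(D)** *The functor $(-)^{\rm syn}$ takes syntomic covers to covers of analytic stacks, so $\text{F-Gauge}^\square(-)^*$ is a syntomic sheaf. It is not an fppf sheaf: for every $p$ there is a finite locally free cover of degree $3$ along which pullback is not conservative.*
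- **(F)** *The following are equivalent:*
  1. *$f$ is smooth;*
  2. *$f$ is cohomologically smooth;*
  3. *$f$ is suave;*
  4. *$f^*\colon \text{F-Gauge}^\square(S)\to\text{F-Gauge}^\square(X)$ preserves products.*

Condition (F4) does not mention $f_!$. So no other definition of compactly supported cohomology on these categories can extend Poincaré duality to further morphisms.

**Corollary.** *There is an invertible $\omega\in\text{F-Gauge}^\square(X)$ such that $f^*(-)\otimes\omega$ has a left adjoint if and only if $f$ is smooth.*

Part (C) applies to all proper morphisms, finitely presented or not. It also applies to many morphisms of infinite type, such as perfections and profinite étale covers of proper schemes. In contrast, the integral map $\mathbf F_p\to\mathbf F_p[x_1,x_2,\dots]/(x_i^p)$ is not cohomologically proper, although it is proper for solid quasi-coherent sheaves.

The implications "étale implies cohomologically étale" and (F1)$\Rightarrow$(F2) are Kipp's, and we quote them. Zhang [Z] has since built a formalism on motivic spectra which maps to Kipp's, and in which morphisms with proper classical truncation are cohomologically proper. Hauck [Ha] gives sufficient conditions of the same kind for the rational analytic syntomification. We know of no earlier converses. For formal stacks, Bhatt and Lurie [BL2] showed that quasisyntomic covers induce flat covers of prismatizations.

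For the positive statements we use two known ideas. The first is to prove descendability by estimating the connectivity of mapping spectra, as in [BS1, §11] and [K, 3.6.11]. Guo and Li [GL] prove descendability for Nygaard filtered cohomology of smooth algebras. The second is Huber's universal compactification, used as in [Ma, §2.9] and [K, §2.3]. The converses are proved on the Hodge locus. The counterexample in (D) comes from the André–Quillen homology of square-zero extensions in characteristic $p$, computed by Goerss [Go] and Arone–Brantner [AB]. We prove the part we need directly.

Three questions are not settled here. We prove no converse to (A). We do not claim $!$-descent for syntomic covers. The counterexample in (D) lives over a derived ring, so it does not decide fppf descent on classical schemes.

### Organization of the text

Section 1 contains the commutative algebra. Section 2 describes affine charts of the solid syntomification and proves a descendability criterion. Theorem A is proved in Section 3.

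### Notations and conventions

- Rings are animated unless called $\mathbf E_\infty$, operations are derived, and $M/a$ is a cofibre. *Static* means concentrated in degree $0$. *Discrete* refers to the condensed structure.
- *Bounded below* means $\pi_i=0$ for $i\ll0$. For a graded object, the bound is uniform in the weight.
- For a $p$-complete ring $C$, we write $C_{\rm red}$ for the reduced quotient of $\pi_0(C/p)$. Tensor products of $p$-complete rings are $p$-completed. Geometric properties of morphisms are understood modulo $p$.
- A *root cover* is a base change of $\mathbf Z_p[x_i]_{i\in I}\to\mathbf Z_p[x_i^{1/p^\infty}]_{i\in I}$. A $p$-complete ring is *semiperfectoid* if it receives a $\pi_0$-surjection from a perfectoid ring. Every $p$-complete ring has a semiperfectoid root cover.
- A *cover* of analytic stacks is an effective epimorphism. The stacks $X^{\mathcal N}$ and $X^{\rm syn}$ are always the solid ones.

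## 1. Derived Hodge cohomology

### 1.1. Recollections on exterior powers

**1.1.1.** For a connective module $M$, let $\Lambda(M)=\bigoplus_j(\wedge^jM)[-j]$. This is a graded $\mathbf E_\infty$-algebra with the $j$-th summand in weight $j$. The functor $\Lambda$ commutes with base change and pushouts. Décalage [Il, I.4.3] gives
$$\Lambda(M[1])\simeq\Gamma(M),\qquad \mathrm{Sym}^j(M[1])\simeq(\wedge^jM)[j],$$
where $\Gamma$ is the divided power algebra.

Put $H(B/A)=\Lambda(L_{B/A})$. For maps $R\to A\to B$ we have
$$H(B/R)\otimes_{H(A/R)}A\simeq H(B/A).$$
Moreover, $H(B/R)$ has a filtration, finite in each weight, with associated graded $H(A/R)\otimes_AH(B/A)$.

**1.1.2.** A map $A\to B$ is Hodge-bounded when $H(B/A)/p$ is bounded below. This condition is Zariski local and stable under base change and composition.

If $\pi_0L_{B/A}/p$ has $d$ generators, there is a cofibre sequence $(B/p)^d\to L_{B/A}/p\to N[1]$ with $N$ connective. Hence $H(B/A)/p$ is $(-d)$-connective. For semiperfectoid $B$ we can take $d=0$.

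**Lemma 1.1.3.** *Let $k$ be a field of characteristic $p$.*

*(a) For $n\ge1$, the algebra $\Lambda(k[n])$ is nonzero in infinitely many weights.*

*(b) For $n\ge 1$, there are homogeneous $z_1,z_2,\ldots\in\pi_*\Lambda(k[n])$ of positive weight with $z_1\cdots z_r\ne0$ for all $r$.*

*(c) For $n\ge2$, we have $\pi_{n+2p-2}\mathrm{Sym}^p(k[n])\neq0$.*

*Proof.* (a) Up to shift, the weight $j$ part is $\mathrm{Sym}^j(k[n+1])$, which has finite-dimensional homotopy. By the Dold–Thom theorem, the sum of these homotopy groups is $H_*(K(\mathbf Z,n+1);k)$. This is infinite-dimensional [Ca].

(b) The ring $\pi_*\Lambda(k[n])$ is a graded-commutative Hopf algebra with weight zero part $k$. Let $I$ be its augmentation ideal, $\Delta$ its comultiplication and $\sigma$ its antipode. It suffices to show that no nonzero homogeneous $z$ is killed by $I$.

Suppose $zI=0$, with $z$ of weight $a$. The ideal generated by $\Delta(I)$ contains $1\otimes y-\sigma y\otimes1$ for every $y$. Therefore
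$$\Delta(z)(1\otimes y)=\Delta(z)(\sigma y\otimes1).$$
By (a), choose $y\neq0$ of weight $b>a$. The component of weight $(a,b)$ is $z\otimes y$ on the left and zero on the right, a contradiction.

(c) We have $\mathrm{Sym}^p(k[n])\simeq\Gamma^p(k[n-2])[2p]$. Represent $k[n-2]$ by a simplicial vector space $V$ vanishing below simplicial degree $n-2$. The surjection $\Gamma^p(V)\to V^{(1)}$ onto the Frobenius twist is then surjective on $\pi_{n-2}$. ∎

### 1.2. A finite flat cover which kills a cotangent class

In this subsection $k=\mathbf F_p$ and $B=k[x,y]/(x,y)^2$, with maximal ideal $\mathfrak m$.

**Proposition 1.2.1.** *There are $n\ge1$ and an algebra $A'$ over $A=k\oplus k[n]$, with $A'\otimes_Ak\simeq B$, such that*
$$k=\pi_n(L_{A/k}\otimes_Ak)\longrightarrow\pi_n(L_{A'/k}\otimes_{A'}k)$$
*is zero.*

*Proof.* Give $\mathfrak m$ weight $1$. The graded ring $T=k\otimes_Bk$ has weight $w$ part $T_w\simeq k^{2^w}[w]$. Represent $T$ by a simplicial polynomial algebra on generators of positive weight. Let $I$ be its augmentation ideal and put
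$$Q=I/I^2\simeq L_{k/B}\simeq(L_{B/k}\otimes_Bk)[1].$$
Then $I^j/I^{j+1}=\mathrm{Sym}^jQ$, and the $I$-adic filtration is finite in each weight. Call a graded object *diagonal in weight $w$* if its weight $w$ part is concentrated in degree $w$.

*Step 1. If $p\nmid w$, then $\pi_*T_w\to\pi_*Q_w$ is surjective. In particular, $Q$ is diagonal in weight $w$.*

The Euler derivation gives a map $\Omega_{T/k}\to I$. In weight $w$, its composite with $I\to Q$ is $w$ times the projection $\Omega_{T/k}\to Q$. This projection is surjective on homotopy, because $L_{T/k}\simeq T\otimes_kL_{k/B}$ by base change.

*Step 2. $Q$ is not diagonal in every weight.*

By induction on $w$, each $Q_w$ has finite-dimensional homotopy. Taking Euler characteristics in the $I$-adic filtration gives
$$(1+2z)^{-1}=\prod_w(1-z^w)^{-\chi(Q_w)}.$$
Choose a prime $\ell\ge5$ different from $p$. Taking logarithms gives $\ell\chi(Q_\ell)=2-2^\ell\ne0$. By Step 1 there is a map $k[\ell]\to I_\ell$ whose composite to $Q$ is split injective. It induces
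$$\mathrm{Sym}^p(k[\ell])\to I^p\to\mathrm{Sym}^pQ,$$
and this composite is split injective too. By Lemma 1.1.3(c), $\pi_e(I^p)_{\ell p}\neq0$ for $e=\ell+2p-2$.

Suppose $Q$ were diagonal in every weight. For $j<p$, the object $\mathrm{Sym}^jQ$ is a retract of $Q^{\otimes j}$, so $T/I^p$ would be diagonal as well. Since $\ell p-e=(\ell-2)(p-1)\geq3$, both outer terms of
$$\pi_{e+1}(T/I^p)_{\ell p}\to\pi_e(I^p)_{\ell p}\to\pi_eT_{\ell p}$$
would vanish. This is a contradiction.

*Step 3. For some $n\ge1$, there is a map $\theta\colon L_{B/k}\to B[n+1]$ which is nonzero modulo $\mathfrak m$.*

Choose $m\ne w$ with $\pi_mQ_w\ne0$. Then $p\mid w$ by Step 1. We have $\pi_0Q=0$, while $\pi_1Q$ and $\pi_2Q$ are the minimal generators and relations of $B$, of weights $1$ and $2$. So $n=m-2\ge1$.

Choose a nonzero map $\bar\theta\colon L_{B/k}\to k[n+1]$ which lowers weights by $w$. The obstruction to lifting it to $B[n+1]$ is a map $L_{B/k}\to\mathfrak m[n+2]$ which lowers weights by $w$. As $\mathfrak m=k^2$ lies in weight $1$, this is a linear map $\pi_{m+1}Q_{w+1}\to k^2$. Its source vanishes by Step 1.

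*Step 4.* Let $A'$ be the square-zero extension of $B$ by $B[n]$ classified by $\theta$. It is a deformation of $B$ over $A$. In the transitivity sequence for $k\to A\to A'$, the connecting map
$$\pi_{n+1}(L_{B/k}\otimes_Bk)\to\pi_n(L_{A/k}\otimes_Ak)=k$$
is $\pm\bar\theta$. It is surjective, so the next map is zero. ∎

## 2. The solid syntomification

### 2.1. Recollections on analytic stacks

**2.1.1.** We use the following facts from [CS]; see also [K, §2.1]. Let $E$ be a ring complete for a finitely generated ideal $J$, and let $\Sigma\subset\pi_0E$. Sheaves on $\operatorname{Spa}(E,\Sigma)$ are the solid $E$-modules which are solid over $\mathbf Z[s]$ for each $s\in\Sigma$. Put $\operatorname{Spa}(E)=\operatorname{Spa}(E,\pi_0E)$.

Adding to $\Sigma$ topologically nilpotent elements, or elements integral over $\mathbf Z[\Sigma]$, changes nothing. Adding finitely many arbitrary elements gives an open immersion. A map $\operatorname{Spa}(E',\Sigma)\to\operatorname{Spa}(E,\Sigma)$ is *proper*, with pullback $-\otimes_EE'$.

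A bounded below $J$-complete module, with its $J$-adic condensed structure, defines a sheaf on $\operatorname{Spa}(E,\Sigma)$. This construction is exact. It takes completed tensor products to tensor products, and completed adic base change to pullback [Bo, A.3], [Ma, 2.12.10].

**2.1.2.** The cohomological notions in Theorem A are those of [K, 1.1.6], applied to $f^{\rm syn}$. A $!$-able map is *suave* or *prim* if its unit object is. An algebra $\mathcal A$ is *descendable* if, for $F=\operatorname{fib}(1\to\mathcal A)$, some map $F^{\otimes n}\to1$ is null. In that case $M\simeq\operatorname{Tot}(M\otimes\mathcal A^{\otimes\bullet+1})$ for all $M$ [Mat, §3].

We need these facts from [HM, §§3.4, 4.5, 4.7] and [K, §1.1].

(a) Being $!$-able and being prim are stable under composition and base change, and local on the target. Being $!$-able can be checked on an open cover of the source.

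(b) Suave maps are stable under base change. If $h$ is suave, then $h^*$ preserves limits. If $h$ is prim, then $h_*$ preserves colimits and satisfies the projection formula.

(c) Call $h$ *locally proper* if it is a proper map of affines over a cover of its target. Then $h$ is prim, and $h_*$ is conservative and commutes with base change. A prim map with locally proper diagonal is weakly cohomologically proper. A weakly cohomologically proper map and its diagonal are prim.

(d) Call $q$ a *descendable cover* if it is locally proper and $q_*\mathcal O$ is descendable. Such a map is a cover. If $hq$ is $!$-able, respectively prim, then so is $h$.

For a discrete ring $B$, let $\Pi(B,\Sigma)$ be the pullback of $\prod_{\mathbf N}\mathbf Z$ to $\operatorname{Spa}(B,\Sigma)$. It is a compact generator, and
$$\Pi(B,\Sigma)=\operatorname*{colim}_{\Sigma'\subset\Sigma\text{ finite}}B\otimes_{\mathbf Z[\Sigma']}\prod_{\mathbf N}\mathbf Z[\Sigma'],$$
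where $\mathbf Z[\Sigma']$ is the polynomial ring.

**Lemma 2.1.3.** *Let $\Sigma\subset\Sigma_1$. If $\Pi(B,\Sigma)\to\Pi(B,\Sigma_1)$ is surjective on $\pi_0$ of underlying modules, then every $b\in\Sigma_1$ is integral over $\mathbf Z[\Sigma]$.*

*Proof.* Both groups map compatibly to $\prod_{\mathbf N}\pi_0B$. The sequence $(b^i)_i$ comes from the second group, hence from the first. By the formula above, all powers of $b$ lie in one finitely generated $\mathbf Z[\Sigma']$-submodule of $\pi_0B$, with $\Sigma'\subset\Sigma$ finite. Since $\mathbf Z[\Sigma']$ is noetherian, $b$ is integral over it. ∎

**Lemma 2.1.4.** *Let $h'$ be the base change of $h\colon Y\to T$ along $a\colon T'\to T$. Suppose that $a$ is locally proper, or that $a$ is suave and $a^*$ is essentially surjective. If $h^*$ preserves products, so does $h'^*$.*

*Proof.* Let $a'$ be the base change of $a$. In the first case, $a'_*h'^*\simeq h^*a_*$, and $a'_*$ is conservative and preserves products. In the second case, $h'^*a^*\simeq a'^*h^*$, and both $a^*$ and $a'^*$ preserve products. ∎

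### 2.2. Recollections on the Nygaard filtration

**2.2.1.** Fix a perfectoid ring $R=\mathbb A_{\inf}/\xi$ and put $J=(p,\xi)$. For a $p$-complete $R$-algebra $B$, let
$$\mathcal N(B)=\bigoplus_{i\in\mathbf Z}\mathrm{Fil}^i_{\mathcal N}\,\varphi^*\Delta_{B/\mathbb A_{\inf}}\cdot t^{-i}$$
be the Rees algebra of Nygaard filtered prismatic cohomology. It is a graded $\mathbf E_\infty$-algebra over $\mathbb A_{\inf}[u,t]/(ut-\xi)$, where $u$ has weight $1$ and $t$ has weight $-1$. It is $J$-complete in each weight. Write $\widehat{\mathcal N}(B)$ for the $J$-completion of the direct sum.

By [BS2, §15] and [BL1, §§4.1, 5.1], the divided Frobenius identifies $\mathcal N(B)/t$ with the Rees algebra of the conjugate filtration on Hodge–Tate cohomology $\overline\Delta_B$. Thus, naturally in $B$:

- **(N1)** The ring $\mathcal G(B)=\mathcal N(B)/(p,t)$ lies in weights $\ge0$, and
$$\mathcal G(B)_0=B/p,\qquad\mathcal G(B)/u=H(B/R)/p,\qquad\mathcal G(B)[1/u]=(\overline\Delta_B/p)[u^{\pm1}].$$
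- **(N2)** The ring $\mathcal E(B)=\mathcal N(B)[1/t]/(p,u)$ is $F^*(\overline\Delta_B/p)[t^{\pm1}]$, where $F$ is the Frobenius of $R/p$.
- **(N3)** The functor $\widehat{\mathcal N}$ takes pushouts to completed pushouts. If $g\in\pi_0B$ lifts to $\tilde g\in\pi_0\mathcal N(B)_0$, then $\widehat{\mathcal N}(B\langle1/g\rangle)=\widehat{\mathcal N}(B)\langle1/\tilde g\rangle$.

Indeed, (N3) can be checked on $\mathcal G$ and $\mathcal E$, where it follows from the corresponding properties of $H$.

**2.2.2.** We recall what we need from Kipp's construction [K, §§3.3, 3.6, 3.7]. For semiperfectoid $C$, the algebra $\mathcal N(C)$ is an animated ring, and
$$\widetilde C:=\operatorname{Spa}\widehat{\mathcal N}(C)$$
is a $\mathbf G_m$-torsor over $(\operatorname{Spf}C)^{\mathcal N}$. Here $\mathbf G_m=\operatorname{Spa}\mathbf Z[z^{\pm1}]$, which is suave over $\operatorname{Spa}\mathbf Z$.

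The functor $(-)^{\mathcal N}$ is extended to all formal schemes by descent. It preserves fibre products and open immersions, and takes étale covers and root covers to covers.

One obtains $X^{\rm syn}$ by identifying two disjoint open substacks of $X^{\mathcal N}$. Over $R$, these are the loci $|t|=1$ and $|u|=1$. The map $X^{\mathcal N}\to X^{\rm syn}$ is a cover, and $f^{\mathcal N}$ is the base change of $f^{\rm syn}$. For $X$ over $R$, put $\widetilde X=X^{\mathcal N}\times_{R^{\mathcal N}}\widetilde R$.

### 2.3. Affine charts

Let $C$ be a semiperfectoid $R$-algebra and $\Sigma\subset C_{\rm red}$. Let $\tilde\Sigma$ be its preimage under the surjection $\pi_0\mathcal N(C)_0\to C_{\rm red}$. Define
$$Z(C,\Sigma)=\operatorname{Spa}\big(\widehat{\mathcal N}(C),\{u,t\}\cup\tilde\Sigma\big).$$
A ring in the second argument stands for its image in $C_{\rm red}$.

**Lemma 2.3.1.**

*(a) $Z(C,\Sigma)$ depends only on the integral closure in $C_{\rm red}$ of the subring generated by $\Sigma$. Moreover, $Z(C,C)=\widetilde C$.*

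*(b) $Z(C_1,\Sigma_1)\times_{Z(C_0,\Sigma_0)}Z(C_2,\Sigma_2)=Z(C_1\otimes_{C_0}C_2,\Sigma_1\cup\Sigma_2)$.*

*(c) If $g_1,\dots,g_r$ generate the unit ideal of $C_{\rm red}$, the stacks $Z(C\langle1/g_k\rangle,\Sigma\cup\{g_l/g_k\}_l)$ cover $Z(C,\Sigma)$.*

*(d) Closed immersions and root covers induce locally proper maps on $(-)^{\mathcal N}$ and $(-)^{\rm syn}$.*

*Proof.* The ring $\pi_0\mathcal N(C)_0$ is a $\delta$-ring [BL2, §7]. If $a$ comes from $\mathrm{Fil}^1$, then $\varphi(a)\in(\varphi(\xi))$, so $a^p\in J$. Hence the kernel of $\pi_0\mathcal N(C)_0\to C_{\rm red}$ consists of topologically nilpotent elements. This gives the first assertion of (a).

For the second, we show that $\pi_0\mathcal N(C)/J$ is generated, up to nilpotents, by $u$, $t$ and its weight zero part. Elements of negative weight have the form $bt^i$ with $b$ of weight zero. Let $a$ have weight $i>0$. Since $ut=0$, the spectrum of this ring is the disjoint union of three sets.

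- On $D(t)$, the element $a$ vanishes at every point, because $at^i$ comes from $\mathrm{Fil}^1$.
- On $V(u,t)$, it vanishes at every point, because $\pi_0(H(C/R)/p)$ is a divided power algebra.
- The ring of $D(u)$ is $\pi_0(\overline\Delta_C/p)[u^{\pm1}]$. Since Frobenius factors through $\mathrm{gr}^0_{\mathcal N}=C$, all $p$-th powers in $\pi_0(\overline\Delta_C/p)$ come from $\pi_0(C/p)$. That ring is semiperfect. So, up to a nilpotent, $a/u^i$ comes from some $b\in\pi_0\mathcal N(C)_0$.

Thus $a-bu^i$ is nilpotent, which proves (a).

Part (b) follows from (N3) and 2.1.1. Lifts of the $g_k$ generate the unit ideal, and (N3) identifies the associated standard rational cover with the family in (c).

For (d), base change to a semiperfectoid $C$. We obtain an integral map $C\to C'$ of semiperfectoid rings. By (a), $\widetilde{C'}=Z(C',C)$, which is proper over $\widetilde C$. ∎

### 2.4. Descendable covers

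**Proposition 2.4.1.** *Let $B\to C$ be a map of $p$-complete $R$-algebras. Assume that:*

- *$R\to B$ is Hodge-bounded;*
- *the cofibre of $B/p\to C/p$ is projective over $B/p$;*
- *$L_{C/B}[-1]/p$ is projective over $C/p$.*

*Then $\mathcal N(B)\to\mathcal N(C)$ is descendable.*

Root covers satisfy the last two conditions.

*Proof.* Put $N=\mathcal N(B)$, $\mathcal G=\mathcal G(B)$ and $\mathcal E=\mathcal E(B)$. Let $Q$ be the cofibre of $N\to\mathcal N(C)$. We work with graded modules.

Call a module *cellular* if it has an exhaustive increasing $\mathbf N$-indexed filtration whose graded pieces are retracts of sums of weight twists of the base ring. The mapping spectrum from a cellular module to a $(-c)$-connective module is $(-c-1)$-connective.

*Step 1. $Q^{\otimes n}\otimes_N\mathcal G$ and $Q^{\otimes n}\otimes_N\mathcal E$ are cellular.*

If a $\mathcal G$-module $M$ lies in weights $\ge j$, the cofibre of $\mathcal G\otimes_{\mathcal G_0}M_j\to M$ lies in weights $>j$. Iterating this, we see that a module $M$ in weights $\ge0$ has an exhaustive filtration with graded pieces
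$$\mathcal G\otimes_{\mathcal G_0}(M\otimes_{\mathcal G}\mathcal G_0)_j.$$
By (N1) and 1.1.1,
$$\mathcal G(C)\otimes_{\mathcal G}\mathcal G_0=H(C/B)/p=\Gamma_{C/p}(L_{C/B}[-1]/p).$$
So $Q\otimes_N\mathcal G_0$ and its tensor powers are projective over $B/p$ in each weight. This proves the first claim. For the second, invert $u$, take weight zero, and pull back along the Frobenius of $R/p$, using (N2).

*Step 2. $N/p$ is bounded below.*

By (N1), $\mathcal G$ and $\overline\Delta_B/p$ are bounded below. By (N2) and completeness, so is $N_0/p$. We have $N_i=N_0$ for $i\le0$. For $i>0$, the cofibre of $N_i/p\to N_0/p$ is an iterated extension of $\mathcal G_0,\dots,\mathcal G_{i-1}$.

*Step 3.* Call an $N$-module $M$ *good* if the spectra $\operatorname{Hom}_N(Q^{\otimes n},M(i))$ are bounded below uniformly in $n$ and in the weight twist $i$. Good modules are closed under extensions. If $M/a$ is good for a homogeneous element $a$, then so is $\lim_rM/a^r$. By Step 1, bounded below modules over $\mathcal G$ or $\mathcal E$ are good.

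In particular, $N/(p,t)$ is good. For $M=N/(p,u)$, consider the fibre sequence
$$\lim(\cdots\xrightarrow{t}M\xrightarrow{t}M)\longrightarrow M\longrightarrow\lim_rM/t^r.$$
By Step 2, the first term is a bounded below $\mathcal E$-module, and $M/t$ is a bounded below $\mathcal G$-module. So $M$ is good. Since $\xi=ut$, the module $N/(p,\xi)$ is good. By completeness, so is $N$.

Thus $\pi_0\operatorname{Hom}_N((Q[-1])^{\otimes n},N)=0$ for large $n$. ∎

**Construction 2.4.2.** Fix a semiperfectoid $R$-algebra $A$. For a semiperfectoid $A$-algebra $C$, put $\overline C=Z(C,A)$. This stack is proper over $\widetilde A$.

The construction preserves finite limits of affine formal schemes over $A$, by Lemma 2.3.1(b). It takes root covers to descendable covers by Proposition 2.4.1. It does the same for finite Zariski covers, by (N3) and the finite Čech complex. As in [K, 3.7.1], it therefore extends by descent to a functor $X\mapsto\overline X$ on formal schemes over $A$, preserving fibre products and these covers. There are natural maps
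$$\widetilde X\to\overline X\to\widetilde A.$$

**Corollary 2.4.3.** *Let $U=\operatorname{Spf}B$ be Hodge-bounded over $A$, and let $B\to C$ be a semiperfectoid root cover. Then $\widetilde C\to\widetilde U$ and $\overline C\to\overline U$ are descendable covers.*

*Proof.* Both maps are locally proper. Write $q$ for either one. By 1.1.2, Proposition 2.4.1 applies. So $F^{\otimes n}\to\mathcal N(B)$ is null for some $n$, where $F$ is the fibre of $\mathcal N(B)\to\mathcal N(C)$.

Let $C^\bullet$ be the Čech nerve, and take completed base change to $\widehat{\mathcal N}(C^\bullet)$. By (N3), $\mathcal N(C)$ becomes the connective algebra $\widehat{\mathcal N}(C^{\bullet+1})$. The powers of $F$ therefore become bounded below. Now 2.1.1 turns the null map into a null map $\operatorname{fib}(\mathcal O\to q_*\mathcal O)^{\otimes n}\to\mathcal O$ on the target of $q$. ∎

### 2.5. The Hodge locus

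**2.5.1.** Let $A$ be a static semiperfect $\mathbf F_p$-algebra, and take $R=\mathbf F_p$. The graded surjection $\mathcal N(A)\to H(A/\mathbf F_p)\to A$ gives a proper map $\operatorname{Spa}(A)\to\widetilde A$. For a derived $A$-scheme $X$, put
$$g\colon X^H=\widetilde X\times_{\widetilde A}\operatorname{Spa}(A)\longrightarrow\operatorname{Spa}(A).$$
If $C$ is an $A$-algebra with $\pi_0C$ semiperfect, then 1.1.1 gives
$$(\operatorname{Spec}C)^H=\operatorname{Spa}H(C/A)=\operatorname{Spa}(H(C/A),\pi_0C).$$
The last equality holds because elements of positive weight are nilpotent.

**2.5.2.** Let $f\colon X\to S$ be arbitrary. Choose an affine open $\operatorname{Spf}A_0\subset S$ and a semiperfectoid root cover $A_0\to A_1$. Put $A=\pi_0(A_1/p)$.

Smoothness, quasi-compactness, separatedness, universal closedness and Hodge-boundedness of $f$ can be checked on the base changes $X_A$. Indeed, they descend along faithfully flat maps, and flatness and connectivity of bounded below modules can be tested after base change to $\pi_0$.

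**Lemma 2.5.3.** *If $f$ is prim, so is $g\colon X_A^H\to\operatorname{Spa}(A)$. If $f^*$ preserves products, so does $g^*$.*

*Proof.* The map $g$ is the base change of $f^{\rm syn}$ along
$$\operatorname{Spa}(A)\to\operatorname{Spa}(A)/\mathbf G_m\to A^{\rm syn}\to A_1^{\rm syn}\to A_0^{\rm syn}\to S^{\rm syn}.$$
This proves the first claim.

The first arrow is suave and has a retraction, since the action is trivial. The last is an open immersion. Both have essentially surjective pullback. The third and fourth are locally proper by Lemma 2.3.1(d). Finally, $\operatorname{Spa}(A)/\mathbf G_m\to A^{\mathcal N}$ is locally proper and misses the two opens which are glued. It is therefore the base change of the second arrow along the cover $A^{\mathcal N}\to A^{\rm syn}$. So the second arrow is locally proper too. Apply Lemma 2.1.4. ∎

## 3. The proof of Theorem A

### 3.1. Sufficient conditions for properness

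Both statements of this subsection are local on the target. So let $S=\operatorname{Spf}A$ with $A$ semiperfectoid, and consider $\widetilde X\to\widetilde A$.

*Proof of (A).* We may assume that $X=\operatorname{Spf}B$, with $B_{\rm red}$ integral over $A_{\rm red}[b_1,\dots,b_n]$. Choose a semiperfectoid root cover $B\to C$. By Lemma 2.3.1(a),
$$\widetilde C=Z(C,A\cup\{b_1,\dots,b_n\}).$$
This is open in $\overline C$, hence $!$-able over $\widetilde A$. Conclude by Corollary 2.4.3 and 2.1.2(d). ∎

*Proof of (C1)$\Rightarrow$(C2).* The diagonal of $f$ is a closed immersion. By 2.1.2(c) and Lemma 2.3.1(d), it suffices to show that $\widetilde X\to\widetilde A$ is prim.

Universally closed morphisms are quasi-compact. By [Te, Theorem 1.1.3], a separated morphism of quasi-compact quasi-separated schemes is an affine morphism followed by a proper one. Apply this to the reduction of $f$. The affine part is universally closed, hence integral. So $X$ has a finite cover by opens $U_i=\operatorname{Spf}B_i$ of ${}^+$finite type over $A$. Their intersections $U_I=\operatorname{Spf}B_I$ are affine.

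*Step 1. $\overline X\to\widetilde A$ is prim.*

Each $\overline{U_i}\to\widetilde A$ is $!$-able and prim, by Corollary 2.4.3 and 2.1.2(d). The maps $j_I\colon\overline{U_I}\to\overline X$ are locally proper, because $U_I\to X$ is affine. Moreover, $\mathcal O_{\overline X}$ is the finite limit of the $j_{I*}\mathcal O$ over nonempty $I$. So $\coprod_i\overline{U_i}\to\overline X$ is a descendable cover, and 2.1.2(d) applies again.

It remains to show that $\widetilde X\to\overline X$ is an isomorphism. We check this over $\overline C$, for each map $\operatorname{Spf}C\to X$ with $C$ semiperfectoid. Put
$$\operatorname{Spf}C_I=U_I\times_X\operatorname{Spf}C,\qquad W_I=Z(C_I,B_I).$$

*Step 2. $\widetilde X\times_{\overline X}\overline C$ is the union of the substacks $W_i\subset\overline C$.*

Let $D^\bullet$ be the Čech nerve of a semiperfectoid root cover of $B_I$. Each $D^m$ is integral over $B_I$, so Lemma 2.3.1 gives
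$$\widetilde{D^m}\times_{\overline X}\overline C=Z(D^m\otimes_{B_I}C_I,B_I).$$
By Proposition 2.4.1, these form the Čech nerve of a descendable cover of $W_I$. Taking the colimit gives $\widetilde{U_I}\times_{\overline X}\overline C=W_I$.

By Lemma 2.3.1(b), $W_I\to\overline C$ is a monomorphism. Since $X$ is separated, the $B_i$ for $i\in I$ generate $(B_I)_{\rm red}$. Hence $W_I=\bigcap_{i\in I}W_i$. The claim follows from $\widetilde X=\operatorname{colim}_I\widetilde{U_I}$.

*Step 3. The $W_i$ cover $\overline C$.*

Let $V$ be Huber's space of valuations of the discrete ring $C_{\rm red}$ which are at most $1$ on $A$. Let $V_i\subset V$ consist of those whose support lies over $U_i$ and which are at most $1$ on $B_i$. Each $V_i$ is open, because $B_i$ is of ${}^+$finite type. They cover $V$ by the valuative criterion for universal closedness.

By [Hu, Lemma 2.6], this cover is refined by a standard rational cover. That is, there are generators $g_1,\dots,g_r$ of the unit ideal such that each set
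$$\{v: v(g_l)\le v(g_k)\ne0\text{ for all }l\}$$
lies in some $V_i$. Trivial valuations show that $D(g_k)$ then lies over $U_i$. The valuative description of integral closure shows that the image of $B_i$ in $C_{\rm red}[1/g_k]$ is integral over $A[g_1/g_k,\dots,g_r/g_k]$.

So the $k$-th member of the cover of $\overline C$ in Lemma 2.3.1(c) factors through $W_i$. ∎

*Remark 3.1.1.* The proof of (C) in [K] uses finiteness of the Hodge filtration on a divided power de Rham complex [K, 3.5.6]. By Lemma 1.1.3(a), this finiteness fails for perfect complexes which are not vector bundles. The argument above does not use it, so it also supplies the non-smooth case of Kipp's statement.

### 3.2. Necessary conditions for properness

**Lemma 3.2.1.** *A prim morphism $f$ is quasi-compact.*

*Proof.* By §2.5, assume $S=\operatorname{Spec}A$ with $A$ static and semiperfect. Since $g_*$ preserves colimits, the unit of $\mathcal D(X^H)$ is compact. It is the filtered colimit of the objects $j_{U!}\mathcal O$, for $U\subset X$ quasi-compact open. So it is a retract of one of them.

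If a geometric point $x$ lay outside that $U$, the unit would vanish on $x^H$. By 2.5.1 it does not. ∎

Applying the lemma to the diagonal proves (C2)$\Rightarrow$(C3).

*Proof of (C3)$\Rightarrow$(C1).* Again let $S=\operatorname{Spec}A$ be static and semiperfect. We know that $X$ is quasi-compact and quasi-separated.

*Step 1. $f$ is separated and universally closed.*

By the valuative criteria, we may assume that $A=V$ is a valuation ring with algebraically closed fraction field $K$. We must show that a $K$-point of $X$ extends uniquely to $V$. Let $Y$ be its reduced closure. It suffices to show that $Y=\operatorname{Spec}V$. Closed immersions are prim, so $Y\to\operatorname{Spec}V$ is prim.

Choose a finite affine cover $Y_i=\operatorname{Spec}V_i$, $1\le i\le n$, with no redundant member. Then $V\subset V_i\subset K$. So the $V_i$ are perfect valuation rings, totally ordered by inclusion. Let $V_1$ be the smallest. The intersections of the $Y_i$ are nonempty and quasi-compact, hence of the same form.

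Let $h$ be the base change of $Y^H\to\operatorname{Spa}(V)$ to $\operatorname{Spa}(K,V)$. Its source is glued from the $\operatorname{Spa}(K,V_i)$. All intersections have ring of functions $K$, so $h_*\mathcal O=\mathcal O$. The projection formula gives
$$M\xrightarrow{\ \sim\ }h_*h^*M\quad\text{for all }M.\tag{$*$}$$

For overrings $V'\subsetneq V''$ of $V$, the localization $\mathcal D(\operatorname{Spa}(K,V'))\to\mathcal D(\operatorname{Spa}(K,V''))$ has nonzero kernel. Indeed, it kills the cofibre of $\Pi(K,V')\to\Pi(K,V'')$, which is nonzero by Lemma 2.1.3. Since $h^*$ is conservative by $(*)$, we get $V_1=V$.

Suppose $n\ge2$. Put $Y'=Y_1\cup\dots\cup Y_{n-1}$, and let $h'$ be the corresponding restriction of $h$. Then $Y'\cap Y_n=\operatorname{Spec}V''$ with $V''\supsetneq V_n$. Choose a nonzero $M$ on $\operatorname{Spa}(K,V_n)$ which vanishes on $\operatorname{Spa}(K,V'')$, and view it on $\operatorname{Spa}(K,V)$. Mayer–Vietoris gives
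$$h_*h^*M=M\oplus h'_*h'^*M.$$
The first component of $(*)$ is the identity, so the second summand vanishes. But restriction to $Y_1$ makes $M$ a retract of that summand. This contradiction shows that $n=1$.

*Step 2. $f$ is Hodge-bounded.*

Cover $X$ by a finite disjoint union $\operatorname{Spec}C^0$ of semiperfect root covers of affine opens. As $X$ is separated, the Čech nerve $\operatorname{Spec}C^\bullet$ is affine and semiperfect. For an affine open $U=\operatorname{Spec}B$, let $\operatorname{Spec}C_U^\bullet$ be its preimage.

The discrete connective modules $H(C_U^\bullet/A)$ form a cartesian system over $H(C^\bullet/A)$. They define a sheaf $N$ on $X^H$. By connectivity, the sum and the product of the $H(C_U^m/A)[i]$ over $i\ge0$ agree. Since $\Gamma(X^H,-)$ preserves sums, totalizing gives
$$\bigoplus_{i\ge0}\Gamma(X^H,N)[i]\xrightarrow{\ \sim\ }\prod_{i\ge0}\Gamma(X^H,N)[i].$$
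Taking $\pi_0$ shows that $\Gamma(X^H,N)$ is bounded below. For every $j$ it has the retract
$$\operatorname{Tot}\big(\wedge^jL_{C_U^\bullet/A}\big)[-j]\simeq(\wedge^jL_{B/A})[-j].$$
Here we use faithfully flat descent for exterior powers of the cotangent complex [BMS, Theorem 3.1], whose proof applies to animated rings. So $H(B/A)$ is bounded below. ∎

### 3.3. Cohomological smoothness

*Proof of (F).* The implication (1)$\Rightarrow$(2) is [K, Theorem A(F)], and (2)$\Rightarrow$(3)$\Rightarrow$(4) are formal.

Assume (4). Restriction to an open preserves products. By §2.5, we may therefore assume that $S=\operatorname{Spec}A$ is static and semiperfect, that $X=\operatorname{Spec}B$, and that
$$\Phi(M)=\Gamma(X^H,g^*M)$$
preserves products of objects $M\in\mathcal D(\operatorname{Spa}A)$.

Let $\Psi(M)$ be the underlying $B$-module of the pullback of $M$ to $\operatorname{Spa}(B)$. Let $C^\bullet$ be the Čech nerve of a semiperfect root cover of $B$. The rings $H(C^m/A)$ are discrete and integral over $B$. Hence
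$$\Phi(M)=\operatorname{Tot}\big(\Psi(M)\otimes_BH(C^\bullet/A)\big).\tag{$**$}$$
The weight zero part gives a natural retract $\operatorname{Tot}(\Psi(M)\otimes_BC^\bullet)$. This equals $\Psi(M)$, because $B\to C^0$ splits as a map of modules. So $\Psi$ preserves products.

*Step 1. $B$ is integral over a polynomial ring $P=A[x_1,\dots,x_n]$.*

For finite $\Sigma\subset\pi_0B$, define $\Psi_\Sigma$ like $\Psi$, using $\operatorname{Spa}(B,A\cup\Sigma)$. Then $\Psi=\operatorname{colim}_\Sigma\Psi_\Sigma$, since both sides preserve colimits and agree on the generator $M=\Pi(A,A)$.

Suppose that for each $\Sigma$ some $z_\Sigma\in\pi_0\Psi(M)$ does not come from $\pi_0\Psi_\Sigma(M)$. The family $(z_\Sigma)$ is an element of $\pi_0\Psi(\prod_\Sigma M)$, so it comes from one stage $\Sigma_0$. Projecting to the factor $\Sigma_0$ gives a contradiction.

Thus $\Pi(B,A\cup\Sigma)\to\Pi(B,\pi_0B)$ is surjective on $\pi_0$ for some $\Sigma$. Apply Lemma 2.1.3.

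*Step 2. $B$ is a perfect $P$-module.*

Let $N\in\mathcal D(\operatorname{Spa}P)$. Then $N\otimes_PB$ is the Koszul complex on $N\otimes_AB$ of the operators $x_i\otimes1-1\otimes x_i$. By Step 1, $N\otimes_PB$ is already solid over $B$. Solidifying the Koszul complex shows that the underlying module of $N\otimes_PB$ is, naturally in $N$, a finite colimit of copies of $\Psi(N|_A)$. It therefore commutes with products in $N$.

Apply this to products of discrete modules. We find that $-\otimes_PB$ preserves products of ordinary $P$-modules. So $B$ is perfect over $P$.

An algebra which is perfect as a module is almost of finite presentation. Hence $\pi_0B$ is finitely presented over $A$, and $L_{B/A}$ is almost perfect.

*Step 3. $\wedge^jL_{B/A}=0$ for large $j$.*

By Step 2 and 1.1.2, $B$ is Hodge-bounded over $\mathbf F_p$. By Proposition 2.4.1 and base change, $H(B/A)\to H(C^0/A)$ is descendable. Its Čech nerve is $H(C^\bullet/A)$. So $(**)$ becomes
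$$\Phi=\bigoplus_j\Phi_j,\qquad\Phi_j(M)=\Psi(M)\otimes_B(\wedge^jL_{B/A})[-j].$$
Whenever $\wedge^jL_{B/A}\ne0$, choose a shift $M_j$ of $A$ and a nonzero $e_j\in\pi_0\Phi_j(M_j)$. The family $(e_j)$ comes from a single element of $\pi_0\Phi(\prod_jM_j)$. That element has only finitely many nonzero weight components. So only finitely many $j$ occur.

*Step 4.* Let $k$ be a residue field of $B$. By Step 3 and Lemma 1.1.3(a), $L_{B/A}\otimes_Bk$ has no summand $k[n]$ with $n\ge1$. A connective almost perfect module with static fibres is finite projective. Thus $L_{B/A}$ is finite projective. Since $\pi_0B$ is finitely presented, $B$ is smooth over $A$. ∎

The Corollary follows. Indeed, a functor with a left adjoint preserves products, and for smooth $f$ we have $f^!\simeq f^*(-)\otimes f^!\mathcal O$ with $f^!\mathcal O$ invertible.

*Proof of (B).* One direction is [K, Theorem A(B)]. If $f$ is cohomologically étale, then $f$ and its diagonal are suave. By (F), both are smooth. So $L_{X/S}$ and $L_{X/S}[1]$ are both vector bundles modulo $p$. They therefore vanish modulo $p$, and $f$ is étale. ∎

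### 3.4. Descent

*Proof of (D), syntomic covers.* Being a cover is local on the target, so let $S$ be affine and semiperfectoid. Let $X\to S$ be a syntomic cover and $s\in S$.

Choose a closed point $x$ of the fibre over $s$. Cutting $X$ by lifts of a system of parameters at $x$ gives a formal scheme which is syntomic and quasi-finite over $S$ near $x$. Over an étale neighbourhood of $s$, it has an open part which is finite and surjective. We obtain an étale neighbourhood $\operatorname{Spf}A_1$ of $s$, a finite syntomic cover $A_1\to A_2$, and an $S$-map $\operatorname{Spf}A_2\to X$. The ring $A_1$ is again semiperfectoid.

Choose a semiperfectoid root cover $A_2\to C$. The cofibre of $A_1/p\to C/p$ is an extension of projective modules, hence projective. By transitivity, $L_{C/A_1}/p$ is connective of projective dimension at most $1$. Its $\pi_0$ vanishes, so $L_{C/A_1}[-1]/p$ is projective.

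Since $A_1\to C$ is integral, Lemma 2.3.1(a) and Proposition 2.4.1 show that $\widetilde C\to\widetilde{A_1}$ is a descendable cover. As $s$ varies, the $\widetilde C$ cover $\widetilde S$ and factor through $\widetilde X$. ∎

*Proof of (D), failure of fppf descent.* Take $k$, $B$, $n$ and $A\to A'$ from Proposition 1.2.1. Since $A'\otimes_Ak=B$, the module $A'$ is free of rank $3$ over $A$. The ring $A$ is semiperfectoid. Abbreviate $H(-)=H(-/k)$ and put
$$G=H(A)\otimes_Ak=\Lambda(L_{A/k}\otimes_Ak).$$

The generator of $\pi_n(L_{A/k}\otimes_Ak)$ gives a split injection $\Lambda(k[n])\to G$. Let $z_1,z_2,\dots$ be the images of the elements of Lemma 1.1.3(b). Inserting the appropriate shifts and weight twists, form the graded module
$$M=\operatorname{colim}\big(G\xrightarrow{z_1}G\xrightarrow{z_2}G\to\cdots\big).$$
It is nonzero, because no product $z_1\cdots z_r$ vanishes.

We claim that $M\otimes_{H(A)}H(A')=0$. This is the analogous colimit for the ring
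$$G'=G\otimes_{H(A)}H(A')=H(A')\otimes_{A'}B.$$
By Proposition 1.2.1, every $z_i$ maps to zero in $\pi_*(G'\otimes_Bk)=\pi_*\Lambda(L_{A'/k}\otimes_{A'}k)$. So its image in $\pi_*G'$ comes from $G'\otimes_B\mathfrak m$. The multiplication $\mathfrak m\otimes_B\mathfrak m\to B$ is null. Hence $z_iz_{i+1}=0$ in $\pi_*G'$ for all $i$, which proves the claim.

Since $H(A)=\mathcal N(A)/(u,t)$, the discrete graded module $M$ defines a nonzero sheaf on $A^{\mathcal N}$. It vanishes on both opens which are glued, so it defines a nonzero solid F-gauge on $\operatorname{Spec}A$.

Let $A'\to C$ be a semiperfect root cover. The pullback of this F-gauge to $\widetilde C$ is $M\otimes_{H(A)}H(C)$. This vanishes, because $H(A)\to H(C)$ factors through $H(A')$. As $\widetilde C$ covers $(A')^{\rm syn}$, the pullback of $M$ to $\operatorname{Spec}A'$ is zero. ∎
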